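\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof:\,}}{\mbox{\,$\blacksquare$}\par\medskip}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pol}{\mathrm{Pol}}

\title{The Secrecy Capacity Region of One-Hop Fading MIMO Networks to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the ergodic secrecy capacity region of one-hop fading MIMO networks to within a constant number of bits. The numbers of nodes, their numbers of antennas and the connectivity are arbitrary. Each transmitter has at most one message, any receiver may eavesdrop, and all nodes learn the channel state causally. The model contains the multiple access wiretap channel (MAC-WT), the wiretap channel with helpers, and the interference channel with confidential messages and external eavesdroppers. For every i.i.d.\ fading law with finite differential entropy and a finite logarithmic moment, we show that the secrecy capacity region is $\cD\log P+O(1)$, where $\cD$ is a polytope given by a finite linear program. Our achievable scheme, polynomial secret alignment (PSA), codes over a fixed number of time instants whose channel states lie on a common rational curve, and aligns messages and jamming signals exactly. Our converse rests on a Brascamp--Lieb type inequality that controls the entropies of the inputs both with and without conditioning on the messages. In addition, we solve the linear program for wide ranges of antenna numbers. For instance, the sum secure degrees of freedom $D$ of a MAC-WT with $K$ users of $M$ antennas, $N$ receiver antennas and $E$ eavesdropper antennas satisfies $\frac1D=\frac1N+\frac1{KM-E}-\frac1{KM}$ whenever $KM^2+N^2\le KMN$ and $KM^2+E^2\le KME$.
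\end{abstract}

\section{Introduction}
The secrecy capacity of a channel with one transmitter, one receiver and one eavesdropper was found by Wyner \cite{wyner} and by Csisz\'ar and K\"orner \cite{ck}. Its multi-antenna Gaussian version was solved in \cite{kw} and \cite{oh}. With several transmitters, one user can protect the message of another by sending noise. This technique, called cooperative jamming, was introduced in \cite{ty} for the multiple access wiretap channel (MAC-WT). The noise also reaches the legitimate receivers, and the resulting secrecy capacity regions are unknown in general.

Progress at high signal-to-noise ratio (SNR) has come from interference alignment \cite{cj}. Reference \cite{koyluoglu} obtained positive secure degrees of freedom (DoF) for the $K$-user interference channel. Reference \cite{bu} obtained positive secure DoF for the fading MAC-WT, in one of its schemes by repeating symbols over matched fading states as in the ergodic interference alignment of \cite{nazer}. For single-antenna nodes, the exact secure DoF of the wiretap channel with helpers, the MAC-WT and the interference channel were then found in \cite{xu1}, \cite{xu2} and \cite{xu3}. In the optimal schemes, the jamming signals cover all the message signals at an eavesdropper while occupying few dimensions at a legitimate receiver.

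Less is known when the nodes have multiple antennas. Exact secure DoF are available for the wiretap channel with one helper \cite{ny}, for the two-user MAC-WT whose legitimate nodes have equal numbers of antennas \cite{mu}, and for the symmetric two-user interference channel with confidential messages \cite{banawan}. Each of these works has two transmitters and treats several antenna regimes separately. Moreover, a DoF result leaves an error of $o(\log P)$, which may be unbounded. The schemes of \cite{cj} and \cite{xu2}, for example, reach their DoF only as the number of signaling dimensions tends to infinity. We are not aware of a published characterization for general numbers of users and antennas, either to within a constant gap or in terms of DoF.

In this paper, we give such a characterization for fading channels. We show that the secrecy capacity region lies within a bounded distance of $\cD\log P$ for an explicit polytope $\cD$. The polytope does not depend on the fading law. The gap depends on the fading law only through its differential entropy and its logarithmic moment. In particular, we need neither uniform phases nor independent channel coefficients.

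Our achievable scheme, which we call \emph{polynomial secret alignment} (PSA), addresses the following difficulty. A choice of subspaces in a single time instant may have more jamming dimensions than an eavesdropper requires, or fewer. Time sharing cannot use a surplus in one instant to cover a deficit in another. We show that this exchange becomes possible, exactly and at all receivers at once, if the signals are polynomials and the channel states of the block lie on a suitable rational curve. We then show that any fading law in our class can be decomposed into such blocks, with a bounded average loss due to ill conditioning.

For the converse, we prove an entropy inequality of the Brascamp--Lieb type. Its proof follows the induction over critical subspaces in \cite{bcct} and \cite{ajn}. The new feature is that each transmitter contributes two entropies, one of which is conditioned on its message. We use the language of quiver representations \cite{schofield}. Related subspace methods were applied to interference alignment in \cite{wgj} and \cite{bct}, and recently to distributed linear computation in \cite{sun}.

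Finally, we obtain closed forms for the $K$-user MIMO MAC-WT and the $K$-user MIMO interference channel over wide ranges of antenna numbers.

\section{System Model}
We consider $K$ transmitters and $L$ receivers. Transmitter $i$ has $M_i$ antennas and receiver $k$ has $N_k$ antennas. Receiver $k$ hears a set $\cT_k$ of transmitters, and its output is
\begin{align}
Y_k(t)=\sum_{i\in\cT_k}\bH_{ki}(t)X_i(t)+\nu_k(t)
\end{align}
where the $\nu_k(t)$ are independent $\mathcal{CN}(0,I)$ noise vectors. The inputs satisfy $\frac1n\sum_{t=1}^n\Ex\|X_i(t)\|^2\le P$. Logarithms are to base 2. For a random vector $\xi$ with a density, we define
\begin{align}
\Lambda(\xi)=1+\Ex\log(1+\|\xi\|)+\big(-h(\xi)\big)^+
\end{align}
The state $\bH(t)$, which collects all channel matrices, is i.i.d.\ in time and is known to all nodes from time $t$ on. We assume only that $\Lambda=\Lambda(\bH)<\infty$. This covers Rayleigh and Rician fading with any non-singular correlation.

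Transmitter $i$ has a uniform message $W_i$ of rate $R_i$ and private randomness, all mutually independent. Its input is a function of these and of the states seen so far. Receiver $k$ must decode the messages in a set $\cA_k\subseteq\cT_k$ with vanishing error probability. We write $\cB_k=\cT_k\setminus\cA_k$. A transmitter that belongs to no $\cA_k$ is a \emph{helper} and has $R_i=0$. The receivers in a given set $\cE$ eavesdrop, and we require
\begin{align}
\frac1n I(W_{\cB_k};Y_k^n|W_{\cA_k},\bH^n)\rightarrow0,\qquad k\in\cE\label{secrecy}
\end{align}
An external eavesdropper is a receiver $k\in\cE$ with $\cA_k=\emptyset$. The secrecy capacity region $\mathcal{C}(P)$ is the closure of the set of achievable rate tuples.

Throughout, $c$ denotes a positive constant that may change from line to line. In statements about the network, it depends only on the antenna numbers and the sets $\cT_k,\cA_k,\cE$.

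\section{Previously Known Results}
We first recall the results that we will compare with. For single-antenna nodes and almost all fixed gains, the sum secure DoF of the $K$-user MAC-WT \cite{xu1} and of the $K$-user interference channel with secrecy constraints \cite{xu2} are, respectively,
\begin{align}
\frac{K(K-1)}{K(K-1)+1}\qquad\text{and}\qquad\frac{K(K-1)}{2K-1}\label{siso}
\end{align}
For the two-user MAC-WT with $N$ antennas at each legitimate node and $E$ antennas at the eavesdropper, the sum secure DoF is \cite{mu}
\begin{align}
\min\Big\{N,\ (2N-E)^+,\ \tfrac23\max\{N,2N-E\}\Big\}\label{twouser}
\end{align}

Next, we list the standard facts that we use. A property holds \emph{generically} on a complex vector space if it holds outside a proper algebraic subset. Since flag varieties are projective, the tuples of matrices that admit invariant subspaces, or nested invariant subspaces, of prescribed dimensions form an algebraic set \cite{schofield}. A function is \emph{semialgebraic} if its graph is a finite union of sets defined by finitely many real polynomial equations and inequalities. We identify a subspace with its orthogonal projection. From \cite{bcr} we use three facts. Sets and functions defined from semialgebraic ones by quantifiers, such as finite suprema, are semialgebraic. A semialgebraic surjection has a semialgebraic right inverse. A semialgebraic function is $C^1$ outside a closed null set, and its graph lies in the zero set of a non-zero polynomial.

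The following consequence, proved in Appendix~\ref{app-log}, will bound all of our error terms.

\begin{Lem}\label{lem-log}
Let $\kappa:\mathbb{R}^m\to[1,\infty)$ and $f:\mathbb{R}^m\to\mathbb{R}^m$ be semialgebraic and defined almost everywhere, with $f$ injective. There is a constant $c$, depending only on $\kappa$ and $f$, such that every $\xi$ with $\Lambda(\xi)<\infty$ satisfies
\begin{align}
h(\xi)\le c\big(1+\Ex\log(1+\|\xi\|)\big),\qquad\Ex\log\kappa(\xi)\le c\Lambda(\xi),\qquad\Lambda(f(\xi))\le c\Lambda(\xi)
\end{align}
\end{Lem}

\section{Secrecy Capacity Region to Within a Constant Gap}
A \emph{configuration} for a state $\bH$ consists of subspaces $J_i\subseteq V_i\subseteq\C^{M_i}$ and $Z_k\subseteq\C^{N_k}$ such that
\begin{align}
\bH_{ki}J_i\subseteq Z_k\quad(i\in\cA_k),\qquad\bH_{ki}V_i\subseteq Z_k\quad(i\in\cB_k)\label{config}
\end{align}
Here, $V_i$ contains everything that transmitter $i$ sends, $J_i$ contains its jamming signal, and $Z_k$ contains everything that receiver $k$ does not want. The \emph{type} of the configuration is its vector of dimensions $(j,v,z)$. A type is \emph{feasible} if every $\bH$ has a configuration of that type. Each of the finitely many infeasible types occurs only on a proper algebraic set. Hence, for generic $\bH$, the types that occur are exactly the feasible ones.

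Let $\cP$ be the convex hull of the feasible types. Let $\cD$ be the set of all $d\in[0,\infty)^K$, with $d_i=0$ for helpers, for which some $(j,v,z)\in\cP$ satisfies
\begin{align}
d_i&\le v_i-j_i,&&i=1,\dots,K\label{lp1}\\
\sum_{i\in\cA_k}d_i&\le N_k-z_k,&&k=1,\dots,L\label{lp2}\\
z_k&\le\sum_{i\in\cT_k}j_i,&&k\in\cE\label{lp3}
\end{align}
Thus, $\cD$ is a rational polytope. Note that (\ref{lp1})-(\ref{lp3}) constrain only the average type. Each type in the average may be useless on its own.

\begin{Theo}\label{main}
There is a constant $c$, depending only on the network, such that the following hold for every fading law with $\Lambda<\infty$ and every $P\ge2$.
\begin{enumerate}
\item If $d\in\cD$, then the tuple with $R_i=(d_i\log P-c\Lambda)^+$ belongs to $\mathcal{C}(P)$.
\item If $R\in\mathcal{C}(P)$, then there is $d\in\cD$ with $R_i\le d_i\log P+c\Lambda$ for all $i$.
\end{enumerate}
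\end{Theo}

We prove the first part in Sections~\ref{sec-psa} and \ref{sec-match}, and the second part in Section~\ref{sec-conv}. Both parts use the following observation. In a configuration, we may replace $J_i$ by $0$, or $V_i$ by $J_i$. By convexity, a point of $\cP$ therefore stays in $\cP$ if $j_i$ is lowered to any value in $[0,j_i]$, or if $v_i$ is lowered to any value in $[j_i,v_i]$.

\section{Polynomial Secret Alignment (PSA)}\label{sec-psa}
By time sharing, it suffices to consider a vertex $d$ of $\cD$. We fix a rational point $(j,v,z)\in\cP$ that satisfies (\ref{lp1})-(\ref{lp3}). After lowering $v$, we may assume that $d_i=v_i-j_i$ for all $i$. In this section, we construct blocks of channel states over which these dimensions are realized exactly.

\subsection{Nested Configurations}
It is convenient to keep $J_i$ and $V_i$ in separate spaces. We introduce vertices $\mathsf J_i,\mathsf V_i,\mathsf Z_k$. A \emph{representation} $Q$ consists of a vector space $Q(x)$ at each vertex $x$ and linear maps
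\begin{align}
U_i&:Q(\mathsf J_i)\to Q(\mathsf V_i)\nonumber\\
B_{ki}&:Q(\mathsf J_i)\to Q(\mathsf Z_k)\quad(i\in\cA_k),\qquad B_{ki}:Q(\mathsf V_i)\to Q(\mathsf Z_k)\quad(i\in\cB_k)
\end{align}
A subrepresentation is a choice of subspaces that is preserved by all of these maps. Let $\alpha=((M_i),(M_i),(N_k))$. A representation of dimension $\alpha$ with invertible $U_i$ defines the state
\begin{align}
\bH_{ki}=B_{ki}U_i^{-1}\quad(i\in\cA_k),\qquad\bH_{ki}=B_{ki}\quad(i\in\cB_k)\label{state}
\end{align}
and its subrepresentations correspond, through the $U_i$, to the configurations for this state. Such representations are dense. Hence, $\beta$ is feasible if and only if every representation of dimension $\alpha$ has a subrepresentation of dimension $\beta$. This is decided by a finite recursion on dimension vectors \cite{schofield}, so $\cD$ is computable.

\begin{Lem}\label{lem-chain}
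There are feasible types $\beta^1\le\dots\le\beta^r$ and positive integers $m_1,\dots,m_r$, with sum $T$, such that $\sum_sm_s\beta^s=T(j,v,z)$ and the following holds. Let $\beta^0=0$ and $\beta^{r+1}=\alpha$. For $0\le a<b\le r+1$, every representation of dimension $\beta^b-\beta^a$ has nested subrepresentations of dimensions $\beta^s-\beta^a$, $a\le s\le b$.
\end{Lem}

\begin{proof}
Let $|\beta|$ be the sum of the entries of $\beta$. Among the probability distributions on feasible types with mean $(j,v,z)$, choose one that maximizes the mean of $|\beta|^2$. This is a rational linear program, so we may take rational weights $m_s/T$.

Let $\Omega$ be the dense Zariski open set of representations of dimension $\alpha$ whose subrepresentations all have feasible dimensions. Take $Q\in\Omega$ and subrepresentations $S,S'$ whose dimensions have positive weight. We have
\begin{align}
\dim(S\cap S')+\dim(S+S')=\dim S+\dim S'
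\end{align}
If $S$ and $S'$ were not nested, moving a small weight from their dimensions to those of $S\cap S'$ and $S+S'$ would preserve the mean and increase the objective. Therefore, the support is a chain $\beta^1\le\dots\le\beta^r$. Moreover, each $Q\in\Omega$ has exactly one subrepresentation of each dimension $\beta^s$, and these are nested.

Now consider the linear space of representations that preserve fixed nested subspaces of dimensions $\beta^a$ and $\beta^b$. A change of bases shows that this space meets $\Omega$, so its generic member lies in $\Omega$. By uniqueness, the fixed subspaces belong to the chain of that member. Hence, their quotient has the required subrepresentations. This quotient is a generic representation of dimension $\beta^b-\beta^a$. Since the property is closed, it holds for all representations of that dimension.
\end{proof}

\subsection{Polynomial Signal Spaces}
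At each vertex $x$, we give the $l$th standard basis vector $e$ of $\C^{\alpha_x}$ the \emph{level} $\ell(e)=\min\{s:l\le\beta^s_x\}$. For any vector $\mm=(m_1,\dots,m_r)$ of non-negative integers with sum $T$, let
\begin{align}
m(e)=\sum_{\ell(e)\le s\le r}m_s
\end{align}
Let $\cF(\mm)$ be the vector space of matrix tuples $\phi=(U_i(\zeta),B_{ki}(\zeta))$ of the following form. The entry from $e$ to $e'$ is zero if $\ell(e')>\ell(e)$. Otherwise, it is an arbitrary polynomial in $\zeta$ of degree at most $m(e')-m(e)$.

Let $\Pol_m$ be the space of polynomials of degree less than $m$, and define
\begin{align}
\Gamma(x)=\bigoplus_{e\text{ at }x}\Pol_{m(e)},\qquad\Gamma^*(x)=\bigoplus_{e\text{ at }x}\Pol_{T-m(e)}
\end{align}
Multiplication by $\phi$ makes $\Gamma$ a representation of dimension $\sum_sm_s\beta^s$. The transposed matrices act on $\Gamma^*$ in the reverse direction. Secrecy and decodability at receiver $k$ will follow from the surjectivity of the maps
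\begin{align}
\Phi_k&:\bigoplus_{i\in\cT_k}\Gamma(\mathsf J_i)\to\Gamma(\mathsf Z_k),&(f_i)&\mapsto\sum_{i\in\cA_k}B_{ki}f_i+\sum_{i\in\cB_k}B_{ki}U_if_i\\
\Psi_k&:\Gamma^*(\mathsf Z_k)\oplus\bigoplus_{i\in\cA_k}\Gamma^*(\mathsf V_i)\to\bigoplus_{i\in\cA_k}\Gamma^*(\mathsf J_i),&(g,(g_i))&\mapsto\big(B_{ki}^\top g+U_i^\top g_i\big)_i
\end{align}
The \emph{excess} of a linear map is the dimension of its domain minus that of its target. For $\mm$ as in Lemma~\ref{lem-chain}, (\ref{lp3}) says that $\Phi_k$ has non-negative excess for $k\in\cE$, and (\ref{lp2}) says that every $\Psi_k$ has non-negative excess. The next lemma shows that this count is sufficient.

\begin{Lem}\label{lem-rank}
After multiplying $\mm$ by a suitable positive integer, a generic $\phi\in\cF(\mm)$ makes $\Phi_k$ onto for all $k\in\cE$ and $\Psi_k$ onto for all $k$.
\end{Lem}

\begin{proof}
Surjectivity is an open condition. We fix one of the maps, call it $\Theta$, and say that a vector $\mm$ is \emph{covering} if $\Theta$ is onto for some, and hence for generic, $\phi\in\cF(\mm)$. We will show that sums of covering vectors are covering and that a multiple of the given $\mm$ is covering. A common multiple then serves all the maps.

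If $\Theta=\Psi_k$, we reverse the arrows, transpose the matrices, and replace the chain by $\alpha-\beta^r\le\dots\le\alpha-\beta^1$. This turns $\Gamma^*$ into $\Gamma$. The nesting property of Lemma~\ref{lem-chain} is preserved, as is seen by taking annihilators. We keep the symbols $\beta^s,U_i,B_{ki}$ for the new objects. In both cases, the formula for $\Theta$ makes sense on any representation. Let $\sigma_s$ be its excess in dimension $\beta^s$, so that the given $\mm$ has $\sum_sm_s\sigma_s\ge0$. Let $\mathbf 1_s$ be the $s$th unit vector.

\textbf{Step 1: One type.} In a generic representation of dimension $\beta^s$, all $U_i$ are injective. Since the $B_{ki}$ are unconstrained, $\Theta$ then has maximal rank. By Lemma~\ref{lem-chain}, a change of bases gives this representation the zero pattern of $\cF$. Hence, $\mathbf 1_s$ is covering if $\sigma_s\ge0$.

Suppose that $a<b$ and $\sigma_a>0$. A generic representation of dimension $\beta^b$ has a subrepresentation of dimension $\beta^a$, on which $\Theta$ has a non-zero kernel. Maximal rank then forces $\sigma_b>0$. Thus, every index with negative excess precedes every index with positive excess.

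\textbf{Step 2: Two types.} If $\sigma_a<0<\sigma_b$, then $\sigma_b\mathbf 1_a+|\sigma_a|\mathbf 1_b$ is covering. We give an explicit construction in Appendix~\ref{app-pair}.

\textbf{Step 3: Sums.} Let $\mm$ and $\mm'$ be covering, with witnesses $\phi$ and $\phi'$. For an entry from $e$ to $e'$, let $\Delta=m(e')-m(e)$. The coefficients of $\zeta^\Delta$ in $\phi$ and the constant terms of $\phi'$ range over the same space of matrices. Since generic tuples are witnesses, we may assume that these coefficients agree. We define an element of $\cF(\mm+\mm')$ entry by entry as
\begin{align}
\phi^\epsilon(\zeta)=\phi(\zeta)+\zeta^\Delta\big(\phi'(\epsilon\zeta)-\phi'(0)\big)=\sum_q\gamma_q\,\epsilon^{q^+}\zeta^{\Delta+q}
\end{align}
where the $\gamma_q$ do not depend on $\epsilon$. At $e$, we use the basis $b_p=\epsilon^{p^+}\zeta^{m(e)+p}$, $-m(e)\le p<m'(e)$. The $q$th term maps $b_p$ at $e$ to $\gamma_q\epsilon^{p^++q^+-(p+q)^+}b_{p+q}$ at $e'$. The exponent is zero if $pq\ge0$ and positive otherwise. Hence, the matrices converge as $\epsilon\to0$. In the limit, the $b_p$ with $p<0$ span a subrepresentation equal to the $\Gamma$ of $\phi$, and the quotient is the $\Gamma$ of $\phi'$. Thus, $\Theta$ is onto in the limit, and therefore also for small $\epsilon\ne0$.

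\textbf{Step 4: Decomposition.} If no $\sigma_s$ is negative, Steps 1 and 3 complete the proof. Otherwise, let $\Sigma=\sum_bm_b\sigma_b^+>0$ and consider
\begin{align}
\sum_{a,b:\ \sigma_a<0<\sigma_b}\frac{m_am_b}{\Sigma}\big(\sigma_b\mathbf 1_a+|\sigma_a|\mathbf 1_b\big)
\end{align}
Its $a$th entry equals $m_a$ if $\sigma_a<0$. Its other entries are at most those of $\mm$, since $\sum_sm_s\sigma_s\ge0$. Hence, $\Sigma\mm$ is a sum of vectors from Steps 1 and 2, and it is covering by Step 3.
\end{proof}

We now fix $\mm$ and $T$ as in Lemma~\ref{lem-rank}. Take $\phi$ with the stated surjectivity, and distinct points $\zeta_1,\dots,\zeta_T$ at which all $U_i$ are invertible. Consider a block of $T$ time instants whose states are obtained from $\phi(\zeta_1),\dots,\phi(\zeta_T)$ through (\ref{state}). We denote the corresponding block diagonal matrices by bars. Let $\mathrm{ev}$ be evaluation at the $T$ points, and define
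\begin{align}
\bar J_i=\bar U_i\,\mathrm{ev}\,\Gamma(\mathsf J_i),\qquad\bar V_i=\mathrm{ev}\,\Gamma(\mathsf V_i),\qquad\bar Z_k=\mathrm{ev}\,\Gamma(\mathsf Z_k)\label{spaces}
\end{align}

\begin{Lem}\label{lem-block}
The spaces (\ref{spaces}) form a configuration of type $T(j,v,z)$ for $\bar\bH$. Moreover,
\begin{enumerate}
\item $\sum_{i\in\cT_k}\bar\bH_{ki}\bar J_i=\bar Z_k$ for every $k\in\cE$.
\item If $x_i\in\bar V_i$ and $\sum_{i\in\cA_k}\bar\bH_{ki}x_i\in\bar Z_k$, then $x_i\in\bar J_i$ for all $i\in\cA_k$.
\end{enumerate}
\end{Lem}

\begin{proof}
All degrees are less than $T$, so $\mathrm{ev}$ is injective. This gives the type. The inclusions hold since $\Gamma$ is a representation, and the first item is the surjectivity of $\Phi_k$.

For the second item, we use the bilinear form $\langle x,y\rangle=\sum_t x(t)^\top y(t)\prod_{t'\ne t}(\zeta_t-\zeta_{t'})^{-1}$. By Lagrange interpolation, this weighted sum vanishes on polynomials of degree at most $T-2$. Comparing dimensions, $\mathrm{ev}\,\Gamma$ and $\mathrm{ev}\,\Gamma^*$ are the annihilators of each other at every vertex. Let $y_i=\bar U_i^{-1}x_i$. For every $(g,(g_i))$ in the domain of $\Psi_k$,
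\begin{align}
\sum_{i\in\cA_k}\big\langle\mathrm{ev}(B_{ki}^\top g+U_i^\top g_i),y_i\big\rangle=\Big\langle\mathrm{ev}\,g,\sum_{i\in\cA_k}\bar\bH_{ki}x_i\Big\rangle+\sum_{i\in\cA_k}\langle\mathrm{ev}\,g_i,x_i\rangle=0
\end{align}
Since $\Psi_k$ is onto, $y_i\in\mathrm{ev}\,\Gamma(\mathsf J_i)$, that is, $x_i\in\bar J_i$.
\end{proof}

\section{PSA Scheme with Ergodic Matching}\label{sec-match}
The blocks of Section~\ref{sec-psa} are special, and $T$ independent states will in general not form one. As in \cite{nazer} and \cite{bu}, we let the nodes wait for suitable states. Those works match states through a sign symmetry of the fading law. No symmetry is available here. Instead, we use the fact that any $T$ distinct points of a curve form a block.

\subsection{Decomposing the Fading Law into Curves}
Let $\mathcal X$ be the vector space of pairs $x=(G,\phi)$, where $G$ consists of one square matrix at each vertex and $\phi\in\cF(\mm)$. Let $F(x)$ be the state obtained by changing the bases of $\phi(0)$ with $G$ and applying (\ref{state}). This is a rational map. By Lemma~\ref{lem-chain} with $a=0$ and $b=r+1$, every state is a value of $F$. By Sard's theorem, $F$ is a submersion at some point. Hence, there is a linear map $F'$ such that $(F,F')$ has an invertible derivative at that point. The image of $(F,F')$ is constructible and has interior points, so its complement is a null set.

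Let $f$ be a semialgebraic right inverse of $(F,F')$, and let $x_0=f(\bH,y)$, where $y$ is standard Gaussian and independent of $\bH$. Then $F(x_0)=\bH$, and $\Lambda(x_0)\le c\Lambda$ by Lemma~\ref{lem-log}.

The shift $\tau_\zeta(G,\phi)=(G,\phi(\cdot+\zeta))$ maps $\mathcal X$ to itself. Draw $\zeta_0\sim\mathcal{CN}(0,1)$ independently of $x_0$, and let $x=\tau_{-\zeta_0}x_0$. Given $x$, draw $\zeta_1,\dots,\zeta_T$ independently from the conditional law of $\zeta_0$. We define
\begin{align}
\xi=(x,\zeta_1,\dots,\zeta_T),\qquad\bH_t=F(\tau_{\zeta_t}x),\quad t=1,\dots,T
\end{align}
Each pair $(x,\zeta_t)$ has the law of $(x,\zeta_0)$. Therefore, \emph{each $\bH_t$ has exactly the fading law}. By Lemma~\ref{lem-log}, $\Lambda(x,\zeta_0)\le c\Lambda$ and $h(x)\le c\Lambda$. Consequently,
\begin{align}
h(\xi)=Th(x,\zeta_0)-(T-1)h(x)\ge-c\Lambda,\qquad\Lambda(\xi)\le c\Lambda\label{xi}
\end{align}
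In particular, $\xi$ has a density. Hence, with probability one, $\phi$ satisfies Lemma~\ref{lem-rank}, the $\zeta_t$ are distinct, and $G$ and the $U_i(\zeta_t)$ are invertible. We call such $\xi$ \emph{good}. For good $\xi$, Lemma~\ref{lem-block} holds for the block $(\bH_1,\dots,\bH_T)$, with the spaces (\ref{spaces}) transformed by $G$.

\subsection{Achievable Rates}
Let $\Pi_i$ and $\Pi_i'$ be the orthogonal projections onto $\bar V_i\cap\bar J_i^\perp$ and $\bar J_i$, respectively. Over a block, transmitter $i$ sends
\begin{align}
\bar X_i=\sqrt{\frac{P}{2M_i}}\,\big(\Pi_iu_i+\Pi_i'q_i\big)\label{input}
\end{align}
where $u_i$ and $q_i$ are independent standard complex Gaussian vectors. The vector $u_i$ carries the message and $q_i$ is private jamming noise. For a fixed good $\xi$, let
\begin{align}
I_{ki}(\xi,P)&=I(u_i;\bar Y_k),&&i\in\cA_k\\
I'_{ki}(\xi,P)&=I\big(u_i;\bar Y_k|(u_l)_{l\ne i}\big),&&k\in\cE,\ i\in\cB_k
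\end{align}
By the second item of Lemma~\ref{lem-block}, receiver $k$ can zero-force all other signals and keep the $Td_i$ dimensions of $\Pi_iu_i$. Thus, $Td_i\log P-I_{ki}$ is bounded above for $P\ge2$. By the first item, the contribution of $u_i$ at an eavesdropper lies in the range of the jamming covariance, so $I'_{ki}$ is bounded as well. Since $2^{I_{ki}}$ and $2^{I'_{ki}}$ are ratios of determinants, the function
\begin{align}
\kappa(\xi)=\sup_{P\ge2}\ \max_{k,i}\big\{1,\ P^{Td_i}2^{-I_{ki}},\ 2^{I'_{ki}}\big\}
\end{align}
is semialgebraic and finite on the good set. It does not depend on the fading law. From Lemma~\ref{lem-log} and (\ref{xi}),
\begin{align}
\Ex I_{ki}\ge Td_i\log P-c\Lambda,\qquad\Ex I'_{ki}\le c\Lambda
\end{align}
The first part of Theorem~\ref{main} therefore follows once we show that the rates
\begin{align}
R_i=\frac1T\Big(\min_{k:\,i\in\cA_k}\Ex I_{ki}-\max_{k\in\cE:\,i\in\cB_k}\Ex I'_{ki}\Big)^+\label{rates}
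\end{align}
for the transmitters that have messages belong to $\mathcal C(P)$. An empty maximum is zero.

Fix $P$ and a compact set of good $\xi$. Partition it into finitely many cells, indexed by $a$, with probabilities $\pi_a$ and representatives $\xi_a$. Let $\mu$ be the fading law and let $\mu_{a,t}(\cdot)=\Pr[\xi\in\text{cell }a,\ \bH_t\in\cdot\,]$. Since each $\bH_t$ has law $\mu$, we have $\sum_{a,t}\mu_{a,t}\le T\mu$. Using public randomness, the nodes give a time instant with state $\bH$ the label $(a,t)$ with probability $\frac1T\frac{d\mu_{a,t}}{d\mu}(\bH)$, and no label with the remaining probability.

The $l$th instant with label $(a,t)$ carries the $t$th component of the $l$th block (\ref{input}) of class $a$, formed with the projections of $\xi_a$. This rule is causal. We use $\lfloor(1-\epsilon)n\pi_a/T\rfloor$ blocks of class $a$ and stay silent otherwise. All blocks are completed with probability tending to one, and an incomplete block can only reduce the leakage. Given the labels, the states are independent. Hence, the blocks of each class form a memoryless channel whose outputs include the states. On the compact set, the states and the projections are uniformly continuous in $\xi$. Therefore, as the cells shrink, the compact set grows and $\epsilon\to0$, the mutual informations of these channels per time instant tend to $\Ex I_{ki}/T$ and $\Ex I'_{ki}/T$.

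Each transmitter uses an independent random wiretap code \cite{wyner,ck}, with $2^{nR_i'}$ i.i.d.\ Gaussian codewords $u_i^n$ per message. We take $R_i'$ just above its largest leakage term, and $R_i+R_i'$ just below its smallest decoding term. A transmitter with zero rate draws $u_i^n$ privately. On average over the codebooks, each receiver decodes each of its messages by treating the other signals as Gaussian noise. For $k\in\cE$, the independence of the transmitters gives
\begin{align}
I(W_{\cB_k};Y_k^n|W_{\cA_k})\le\sum_{i\in\cB_k}I\big(W_i;Y_k^n|(W_l,u_l^n)_{l\ne i}\big)
\end{align}
where we also condition on the states, the public randomness and the codebooks. Each term on the right is the leakage of a single-user wiretap code. By the soft covering bound \cite{hk}, it is at most $\Ex\log(1+2^{\imath-nR_i'})$, where $\imath$ is the corresponding information density. This is $o(n)$ by the law of large numbers. Finally, the average power is at most $P$ with probability tending to one. Hence, we can fix the codebooks and the public randomness so that all constraints hold. This proves (\ref{rates}) and the first part of Theorem~\ref{main}.

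\section{Converse}\label{sec-conv}
We write $[\xi]$ for the vector obtained by rounding the real and imaginary parts of $\xi\in\C^m$. The maximum entropy bound gives
\begin{align}
H([\xi])\le m\log(1+\Ex\|\xi\|^2)+c\label{maxent}
\end{align}
For non-negative weights $\theta=(a,b,\lambda)$, we write
\begin{align}
\theta(j,v,z)=\sum_i(a_ij_i+b_iv_i)-\sum_k\lambda_kz_k
\end{align}
and let $\varphi(\theta)$ be the maximum of this function over $\cP$. The following inequality is proved in Appendix~\ref{app-bl}.

\begin{Lem}\label{lem-bl}
For every $\theta\ge0$ there is a semialgebraic function $\kappa_\theta\ge1$ such that the following holds for generic $\bH$. If the pairs $(W_i,X_i)$ are independent, the $W_i$ are discrete and the $X_i$ have Gaussian integer entries, then
\begin{align}
&\sum_i\big(a_iH(X_i|W_i)+b_iH(X_i)\big)-\sum_k\lambda_kH\Big(\Big[\sum_{i\in\cT_k}\bH_{ki}X_i\Big]\Big|W_{\cA_k}\Big)\nonumber\\
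&\hspace{5cm}\le\varphi(\theta)\log(1+\Ex\|X\|^2)+\log\kappa_\theta(\bH)
\end{align}
\end{Lem}

Consider a sequence of codes that achieves $R$. As in \cite{adt}, we first discretize the channel. Let $\hat X_i=[X_i]$ and $\hat Y_k=[\sum_i\bH_{ki}\hat X_i]$. All information quantities below are conditioned on $\bH^n$. The difference $Y_k-\hat Y_k$ is $\nu_k$ plus a vector of norm at most $c(1+\|\bH\|)$. Hence,
\begin{align}
H(\hat Y_k^n|Y_k^n)\le nc\Lambda,\qquad I(X^n;Y_k^n|\hat Y_k^n)\le h(Y_k^n-\hat Y_k^n)-h(\nu_k^n)\le nc\Lambda
\end{align}
It follows that replacing $Y_k^n$ by $\hat Y_k^n$ changes its mutual information with any messages, given any other messages, by at most $nc\Lambda$. We define
\begin{align}
\hat\jmath_i=\tfrac1nH(\hat X_i^n|W_i),\qquad\hat v_i=\tfrac1nH(\hat X_i^n),\qquad\hat z_k=\tfrac1nH(\hat Y_k^n|W_{\cA_k})
\end{align}
We have $I(W_i;\hat Y_k^n)\le I(W_i;\hat X_i^n)$ and $H(\hat Y_k^n|W_{\cT_k})\le n\sum_{i\in\cT_k}\hat\jmath_i$. By (\ref{maxent}) and Jensen's inequality, $H(\hat Y_k^n)\le n(N_k\log P+c\Lambda)$. Fano's inequality and (\ref{secrecy}) now give, for large $n$,
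\begin{align}
R_i&\le\hat v_i-\hat\jmath_i+c\Lambda\label{c1}\\
\sum_{i\in\cA_k}R_i&\le N_k\log P-\hat z_k+c\Lambda\label{c2}\\
\hat z_k&\le\sum_{i\in\cT_k}\hat\jmath_i+c\Lambda,\qquad k\in\cE\label{c3}
\end{align}

Next, given $\bH^n$ and the past $\hat X^{t-1}$ of all inputs, the pairs $(W_i,\hat X_i(t))$ are independent, and $\hat Y_k^{t-1}$ is known. The chain rule gives
\begin{align}
n\hat\jmath_i&=\sum_tH(\hat X_i(t)|W_i,\hat X^{t-1}),\qquad n\hat v_i=\sum_tH(\hat X_i(t)|\hat X^{t-1})\\
n\hat z_k&\ge\sum_tH(\hat Y_k(t)|W_{\cA_k},\hat X^{t-1})
\end{align}
We apply Lemma~\ref{lem-bl} to each conditional distribution and average. Since $\varphi(\theta)\ge0$, Jensen's inequality and Lemma~\ref{lem-log} yield
\begin{align}
\theta(\hat\jmath,\hat v,\hat z)\le\varphi(\theta)\log P+c_\theta\Lambda\label{c4}
\end{align}

Let $\cP'$ be the set of $(j,v,z)$ for which some $(j^*,v^*,z^*)\in\cP$ has $j\le j^*$, $v\le v^*$ and $z\ge z^*$. This polyhedron is defined by finitely many inequalities $\theta(j,v,z)\le\varphi(\theta)$ with $\theta\ge0$. Consider the linear system in $(d,j,v,z)$ that consists of these inequalities, (\ref{lp1})-(\ref{lp3}), $d\ge0$, $j\ge0$, and $d_i=0$ for helpers. It has the zero solution. Every solution has $d\in\cD$, since $(j,v^*,z^*)$ lies in $\cP$ and satisfies (\ref{lp1})-(\ref{lp3}).

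By (\ref{c1})-(\ref{c3}) and (\ref{c4}), the point $(R,\hat\jmath,\hat v,\hat z)/\log P$ violates each inequality of this system by at most $c\Lambda/\log P$. Hoffman's bound \cite{hoffman} states that the distance to the solution set of a consistent linear system is at most a constant, depending only on the system, times the largest violation. Hence, $R/\log P$ is within $c\Lambda/\log P$ of $\cD$. This completes the proof of Theorem~\ref{main}.

\section{Degrees of Freedom}
Theorem~\ref{main} shows that $\cD$ is the secure DoF region. In this section, we evaluate its largest sum for two fully connected networks. We use the usual dimension count (see, e.g., \cite{bct}): if subspaces of given dimensions satisfying given inclusions exist for all channel matrices, then the number of equations is at most the total dimension of the Grassmannians involved.

\subsection{Secure DoF of the MIMO MAC-WT}
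Let $K\ge2$ and $M_\Sigma=\sum_iM_i$. We call an antenna number $N$ \emph{balanced} if
\begin{align}
M_\Sigma\max_iM_i+N^2\le M_\Sigma N\qquad\text{or}\qquad M_1=\dots=M_K=N\label{balanced}
\end{align}
Suppose that $N$ is balanced and that, for all $N\times M_i$ matrices, some subspaces of dimensions $v_i$ are mapped into one subspace of dimension $z$. We claim that
\begin{align}
\frac zN\ge\frac{\sum_iv_i}{M_\Sigma}\label{expand}
\end{align}
In the second case of (\ref{balanced}), this follows from $z\ge\max_iv_i$. In the first case, let $x$ and $y$ be the right and left sides of (\ref{expand}). The dimension count reads $\sum_iv_i(M_i-v_i)+z(N-z)\ge(N-z)\sum_iv_i$. By concavity, it implies
\begin{align}
M_\Sigma\big(\max_iM_i\big)\,x(1-x)+N^2y(1-y)\ge M_\Sigma N\,x(1-y)\label{count}
\end{align}
If $x>y$, then $x(1-x)$ and $y(1-y)$ are both less than $x(1-y)$, which contradicts (\ref{balanced}).

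\begin{Cor}\label{cor-mac}
Consider the MAC-WT with $N$ receiver antennas and $E$ eavesdropper antennas, where $N$ and $E$ are balanced. Its secrecy sum capacity is $D\log P+O(1)$, where
\begin{align}
\frac1D=\frac1N+\frac1{M_\Sigma-E}-\frac1{M_\Sigma}\label{macformula}
\end{align}
\end{Cor}

\begin{proof}
Let receiver 1 be legitimate and receiver 2 be the eavesdropper. We denote sums over users by the subscript $\Sigma$. By (\ref{expand}), every point of $\cP$ has $z_1\ge Nj_\Sigma/M_\Sigma$ and $z_2\ge Ev_\Sigma/M_\Sigma$. Then (\ref{lp1})-(\ref{lp3}) give $d_\Sigma\le j_\Sigma(M_\Sigma-E)/E$ and $d_\Sigma\le N(1-j_\Sigma/M_\Sigma)$. Eliminating $j_\Sigma$ gives $d_\Sigma\le D$.

For equality, give weight $p=DE/(M_\Sigma(M_\Sigma-E))$ to the type $\alpha$, weight $q=D/M_\Sigma$ to the type with $j=0$, $v_i=M_i$, $z_1=0$, $z_2=E$, and the remaining weight to the zero type. Here, $p+q=D/(M_\Sigma-E)\le1$. The choice $d_i=qM_i$ satisfies (\ref{lp1})-(\ref{lp3}).
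\end{proof}

With single antennas, (\ref{macformula}) is the first value in (\ref{siso}). With $K=2$ and $M_i=N=E$, it agrees with (\ref{twouser}). For five two-antenna users and $N=E=5$, it gives $D=10/3$, whereas cooperating transmitters would obtain $5$.

\subsection{Secure DoF of the MIMO Interference Channel}
Consider $K$ transmitter-receiver pairs with $M$ and $N$ antennas, respectively. We let $E_0=N$ if the messages are confidential from the unintended receivers, $E_0=E$ if they are secret from an external eavesdropper with a balanced number $E$ of antennas, and $E_0=\max\{N,E\}$ if both constraints are imposed.

\begin{Cor}
If $M^2+N^2\le(K-1)MN$, then the secrecy sum capacity is $Kd^*\log P+O(1)$, where
\begin{align}
\frac1{d^*}=\frac1N+\frac{K}{KM-E_0}\label{icformula}
\end{align}
\end{Cor}

\begin{proof}
For a feasible type, let $x_i=v_i/M$ and $y_i=z_i/N$, $1\le i\le K$, and let $x$ and $y$ be their averages. The dimension count for the cross links is
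\begin{align}
M^2\sum_ix_i(1-x_i)+N^2\sum_iy_i(1-y_i)\ge MN\sum_{i\ne k}x_i(1-y_k)
\end{align}
In terms of empirical variances and covariances, this is
\begin{align}
&M^2x(1-x)+N^2y(1-y)-(K-1)MN\,x(1-y)\nonumber\\
&\hspace{3cm}\ge M^2\mathrm{var}(x_i)+N^2\mathrm{var}(y_i)+MN\,\mathrm{cov}(x_i,y_i)\ge0
\end{align}
As after (\ref{count}), we get $y\ge x$, and this extends to $\cP$ by linearity. Together with (\ref{lp3}) and (\ref{expand}), it gives $\sum_ij_i\ge E_0x$. Hence, the average of the $d_i$ is at most both $x(M-E_0/K)$ and $N(1-x)$. Eliminating $x$ bounds it by $d^*$.

For equality, let $x=Kd^*/(KM-E_0)$. Give weight $p=xE_0/(KM)$ to $\alpha$, weight $x-p$ to the type obtained from $\alpha$ by setting $j=0$, and weight $1-x$ to the zero type. The choice $d_i=d^*$ satisfies (\ref{lp1})-(\ref{lp3}).
\end{proof}

With single antennas and $K\ge3$, $Kd^*$ is the second value in (\ref{siso}). For $K=4$, $M=2$, $N=3$ and confidential messages, the sum secure DoF is $60/17$.

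\section{Conclusions}
In this paper, we determined the secrecy capacity region of one-hop fading MIMO networks, with at most one message per transmitter, to within a gap that does not depend on the SNR. The region is described by averages of the dimensions of single-instant subspace configurations. The PSA scheme realizes these averages exactly over finite blocks, and an entropy inequality shows that no code can exceed the resulting rates by more than a constant. We did not compute the constant, which may grow quickly with the size of the network, and we did not bound the delay of the matching. The achievability proof uses the time variation of the channel, and we make no claim that the same rates are achievable with fixed gains.

\appendix

\section{Proof of Lemma~\ref{lem-log}}\label{app-log}
For every integrable function $g$ that is positive almost everywhere, Gibbs' inequality gives
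\begin{align}
h(\xi)\le-\Ex\log g(\xi)+\log\int g\label{gibbs}
\end{align}
The choice $g_0(\xi)=(1+\|\xi\|)^{-2m}$ proves the first bound.

Let $q$ be a real polynomial of degree $s\ge1$. After a rotation, $q$ is a non-zero constant times $\prod_{l=1}^s(\xi_1-\rho_l)$, where the complex roots $\rho_l$ depend on the other coordinates. By the arithmetic-geometric mean inequality, $|q|^{-1/(2s)}\le c\sum_l|\xi_1-\rho_l|^{-1/2}$. The integral $\int|u-\rho|^{-1/2}(1+|u|)^{-2}du$ is bounded uniformly in $\rho$, and $g_0\le\prod_l(1+|\xi_l|)^{-2}$. Hence, $g=|q|^{-1/(2s)}g_0$ is integrable, and (\ref{gibbs}) gives $-\Ex\log|q(\xi)|\le c\Lambda(\xi)$. Since $|q|\le c(1+\|\xi\|)^s$, we obtain
\begin{align}
\Ex\big|\log|q(\xi)|\big|\le c\Lambda(\xi)\label{poly}
\end{align}
for every non-zero polynomial $q$.

The function $\kappa$ satisfies an equation $\sum_{l=0}^sq_l(\xi)\kappa(\xi)^l=0$ with $q_s$ not identically zero. Cauchy's bound on roots gives $\kappa\le1+\sum_{l<s}|q_l|/|q_s|$ almost everywhere. With (\ref{poly}), this proves the second bound.

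Finally, the Jacobian determinant $\det f'$ cannot vanish on an open set, by injectivity and the constant rank theorem. Its zero set is semialgebraic, and is therefore null. Thus, $h(f(\xi))=h(\xi)+\Ex\log|\det f'(\xi)|$. The third bound follows by applying the second to $1+\|f\|+|\det f'|+|\det f'|^{-1}$.

\section{Two-Type Construction for the PSA Scheme}\label{app-pair}
Here, we prove Step 2 of Lemma~\ref{lem-rank}. Let $\sigma=\sigma_b>0$ and $\delta=-\sigma_a>0$, so that $a<b$. For $\mm=\sigma\mathbf 1_a+\delta\mathbf 1_b$, we have
\begin{align}
\Gamma(x)=\big(Q'(x)\otimes\Pol_{\sigma+\delta}\big)\oplus\big(Q''(x)\otimes\Pol_\delta\big)
\end{align}
where $Q'$ and $Q''$ are constant representations of dimensions $\beta^a$ and $\beta^b-\beta^a$. Every map $A$ is block triangular, with diagonal blocks $A',A''$ and a block $A^\circ(\zeta)$ from $Q''$ to $Q'$ that is an arbitrary polynomial matrix of degree at most $\sigma$. By Lemma~\ref{lem-chain}, any $Q'$ and $Q''$ can be given the required zero pattern by a change of bases, so we may choose them freely. The map $\Theta$ has blocks $\Theta',\Theta'',\Theta^\circ$ in the same way. Let $\mathcal I$ be the set of $i$ for which $U_i$ appears in $\Theta$. This is $\cB_k$ for $\Phi_k$ and $\cA_k$ for $\Psi_k$.

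\emph{Choice of $Q''$.} Take a generic representation of dimension $\beta^b$, in which the $U_i$ are injective and $\Theta$ is onto. Let $Q''$ be its quotient by a subrepresentation of dimension $\beta^a$. Then $\Theta''$ is onto and $\dim\ker\Theta''=\sigma+\delta$. Moreover, $\ker U_i''$ injects into the cokernel of $U_i$ on the subrepresentation. Choose a basis $e_1,\dots,e_{\sigma+\delta}$ of $\ker\Theta''$ that begins with bases of the spaces $\ker U_i''$, $i\in\mathcal I$. We say that these initial vectors are of the first kind, and the others are of the second kind.

\emph{Choice of $Q'$.} Take the $U_i'$ injective. To the vectors $e_l\in\ker U_i''$ of the first kind, assign vectors $y_l$ in the target of $U_i'$ that are independent modulo its image. The injection above shows that there is room for them. Now take the $B'_{ki}$ generic. Then $\Theta'$ is injective, and its cokernel $C$ has dimension $\delta$. Let $w_l\in C$ be the class of $B'_{ki}y_l$ if $\Theta=\Phi_k$, and the class of $y_l$ if $\Theta=\Psi_k$.

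Any $\delta$ or fewer of the $w_l$ are independent. For $\Phi_k$, this holds because the columns of $\Theta'$ and the vectors $B'_{ki}y_l$ can be prescribed independently. For $\Psi_k$, it holds because $C$ is the quotient of $\bigoplus_{i\in\mathcal I}\mathrm{coker}\,U_i'$ by a generic subspace. For the indices of the second kind, we choose further vectors $w_l\in C$ so that this property is preserved.

\emph{Choice of the polynomial blocks.} Take distinct points $\omega_1,\dots,\omega_{\sigma+\delta}$, indexed cyclically. Let $g_l$ be a polynomial of degree $\sigma$ that vanishes at all of them except $\omega_l,\dots,\omega_{l+\delta-1}$. For vectors of the first kind, set $U_i^\circ e_l=g_ly_l$, and let $U_i^\circ$ vanish on a complement of $\ker U_i''$.

The blocks $B_{ki}^\circ$ enter $\Theta^\circ$ after a fixed linear map. For $\Phi_k$, this map applies $U_i''$ to the components $i\in\cB_k$ and keeps the others. For $\Psi_k$, it takes the $\mathsf Z_k$ component. In both cases, its kernel on $\ker\Theta''$ is spanned by the vectors of the first kind. Hence, the $B^\circ_{ki}$ can add arbitrary values on the vectors of the second kind without affecting those of the first kind. We choose them so that
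\begin{align}
\Theta^\circ e_l\equiv g_lw_l\pmod{\mathrm{im}\,\Theta'},\qquad l=1,\dots,\sigma+\delta
\end{align}

\emph{Bijectivity.} Let $(f',f'')\in\ker\Theta$. Then $f''=\sum_lf_le_l$ with $f_l\in\Pol_\delta$, and $\sum_lg_lf_lw_l=0$. At each $\omega_p$, exactly $\delta$ of the $g_l$ are non-zero, and the corresponding $w_l$ are independent. Hence, each $f_l$ vanishes at $\delta$ points, and so $f''=0$. Since $\Theta'$ is injective, $f'=0$. The excess of $\Theta$ is $\sigma\sigma_a+\delta\sigma_b=0$, so $\Theta$ is onto.

\section{Proof of Lemma~\ref{lem-bl}}\label{app-bl}
For a subspace $A$, let $\langle X\rangle_A$ be the rounded coordinates of $X$ in a fixed orthonormal basis of $A^\perp$. We use the standard basis if $A=0$. We will repeatedly use the following fact. If $\xi=G\eta+g$, where $G$ is a matrix and $g$ is a function of a variable $O$, then
\begin{align}
H\big([\xi]\,\big|\,[\eta],O\big)\le c\log(2+\|G\|)\label{round}
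\end{align}
Indeed, given $[\eta]$ and $O$, the vector $\xi$ lies in a ball of radius $c\|G\|$.

Let $S'=(J',V',Z')\subseteq S=(J,V,Z)$ be configurations for any state $\bH$, and write $Y_k=\sum_{i\in\cT_k}\bH_{ki}X_i$. Let $O_k(S)$ consist of $(W_i,\langle X_i\rangle_{J_i})$ for $i\in\cA_k$ and $\langle X_i\rangle_{V_i}$ for $i\in\cB_k$. Define the vector $\eta(S/S')$ whose $j_i$, $v_i$ and $z_k$ entries are, respectively,
\begin{align}
H\big(\langle X_i\rangle_{J_i'}\big|\langle X_i\rangle_{J_i},W_i\big),\qquad H\big(\langle X_i\rangle_{V_i'}\big|\langle X_i\rangle_{V_i}\big),\qquad H\big(\langle Y_k\rangle_{Z_k'}\big|O_k(S)\big)
\end{align}
Let $\varphi_{S/S'}(\theta)$ be the maximum of $\theta(\dim S^\circ-\dim S')$ over the configurations $S^\circ$ between $S'$ and $S$. We show that, for every $\theta\ge0$,
\begin{align}
\theta\big(\eta(S/S')\big)\le\varphi_{S/S'}(\theta)\log(1+\Ex\|X\|^2)+\log\kappa\label{induct}
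\end{align}
where $\kappa\ge1$ is a semialgebraic function of $(\bH,S',S)$ that does not depend on the distribution of $(W,X)$. The lemma is the case where $\bH$ is generic, $S'=0$ and $S$ consists of the whole spaces.

We use induction on $|\dim S-\dim S'|$. There are finitely many possibilities for the set of types of intermediate configurations, and each is a semialgebraic condition on $(\bH,S',S)$. We treat each possibility separately. We may also set to zero the weights at vertices where $S$ and $S'$ agree. This does not decrease the left side of (\ref{induct}) and does not change $\varphi_{S/S'}$. In particular, the case $S=S'$ is trivial.

\textbf{Case 1:} The maximum is attained at some $S^\circ$ other than $S'$ and $S$. We choose $S^\circ$ semialgebraically. By the chain rule and (\ref{round}), each $j_i$ or $v_i$ entry of $\eta(S/S')$ is at most the corresponding entry of $\eta(S/S^\circ)+\eta(S^\circ/S')$, plus $c$. By (\ref{config}) and (\ref{round}), the pair $(\langle Y_k\rangle_{Z_k^\circ},O_k(S))$ has entropy at most $c\log(2+\|\bH\|)$ given $O_k(S^\circ)$. Hence,
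\begin{align}
H\big(\langle Y_k\rangle_{Z_k'}\big|O_k(S)\big)&\ge H\big(\langle Y_k\rangle_{Z_k^\circ}\big|O_k(S)\big)+H\big(\langle Y_k\rangle_{Z_k'}\big|\langle Y_k\rangle_{Z_k^\circ},O_k(S)\big)-c\nonumber\\
&\ge H\big(\langle Y_k\rangle_{Z_k^\circ}\big|O_k(S)\big)+H\big(\langle Y_k\rangle_{Z_k'}\big|O_k(S^\circ)\big)-c\log(2+\|\bH\|)
\end{align}
Since $S^\circ$ is a maximizer, $\varphi_{S^\circ/S'}(\theta)=\varphi_{S/S'}(\theta)$ and $\varphi_{S/S^\circ}(\theta)=0$. Adding the two induction hypotheses proves (\ref{induct}).

\textbf{Case 2:} The maximum is attained at $S'$ or at $S$. The weights for which this particular configuration is a maximizer form a pointed polyhedral cone, on which $\varphi_{S/S'}$ is linear. Hence, it suffices to prove (\ref{induct}) on the extreme rays of this cone, and then to multiply integer powers of the resulting functions $\kappa$. Consider an extreme ray that is not covered by Case 1. The only constraints that can be tight on it are the vanishing of individual weights and the single equation $\theta(\dim S-\dim S')=0$. Thus, it has either one non-zero weight, or two non-zero weights that satisfy this equation.

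Suppose there is one non-zero weight. If it is $\lambda_k$, the left side of (\ref{induct}) is non-positive. If it is $a_i$ or $b_i$, then (\ref{induct}) follows from (\ref{round}) and from (\ref{maxent}) applied to the component of $X_i$ in $J_i\cap J_i'^\perp$ or $V_i\cap V_i'^\perp$.

Suppose there are two. Then $\varphi_{S/S'}(\theta)=0$, one weight is some $\lambda_k$, and the other, which we call $w$, is some $a_i$ or $b_i$. Let $A'\subset A$ be $J_i'\subset J_i$ or $V_i'\subset V_i$, accordingly. For $A'\subseteq A^\circ\subseteq A$, consider the smallest configuration that contains $S'$ and contains $A^\circ$ at this vertex. It lies in $S$, so its value is at most zero. If $i\notin\cT_k$, or if $i\in\cA_k$ and $w=b_i$, this configuration does not enlarge $Z_k'$, and $A^\circ=A$ gives a contradiction. In the remaining cases, $\bH_{ki}A'\subseteq Z_k'$ and
\begin{align}
w\dim(A^\circ/A')\le\lambda_k\dim\big((\bH_{ki}A^\circ+Z_k')/Z_k'\big)
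\end{align}
Consequently, the map $A/A'\to Z_k/Z_k'$ induced by $\bH_{ki}$ is injective, and $w\le\lambda_k$. Let $\rho>0$ be the least singular value of this map.

In the $z_k$ entry of $\eta(S/S')$, we further condition on $\langle X_i\rangle_A$, on $(W_l,X_l)$ for all $l\ne i$, and also on $W_i$ if $w=a_i$. These variables determine $O_k(S)$ up to $c$ bits. By injectivity and (\ref{round}), together with $\langle Y_k\rangle_{Z_k'}$ they determine $\langle X_i\rangle_{A'}$ up to $c\log(2+\|\bH\|+1/\rho)$ bits. Since the transmitters are independent, the $z_k$ entry is at least the entry with weight $w$, minus an error of this size. As $w\le\lambda_k$, we obtain (\ref{induct}) with $\kappa$ equal to an integer power of $2+\|\bH\|+1/\rho$. This completes the induction.

\end{document}
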